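\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathds{1}}

\title[The Chern--Simons--Schr\"odinger energy from a mean and a variance]
{A short derivation of the Chern--Simons--Schr\"odinger energy for almost-bosonic anyons}
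\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of Ataei, Lundholm and
Girardot: for almost-bosonic anyons with spin-orbit coupling, the energy per
particle of a Hartree--Jastrow state converges to the
Chern--Simons--Schr\"odinger energy of its condensate, however fast the
particle radius shrinks. Once one particle is held fixed, the others are nearly
independent, and the energy density is essentially the second moment of a sum
of independent random vectors. The mean of this sum gives the self-generated
magnetic field, and its variance, together with the spin term, gives the
quartic interaction. The proof uses no external results, and it relaxes the
condition on the correlation length $b$ from $N^2b\to0$ to $Nb^2\to0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

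\subsection{Introduction}

Abelian anyons in the plane can be described as bosons that each carry a
magnetic flux $2\pi\alpha$, spread over a disk of radius $R$. A gas of $N$ of
them is called almost bosonic when $\beta=(N-1)\alpha$ stays bounded as
$N\to\infty$. One then expects a condensate which feels a magnetic field
proportional to its own density. For ground states this was proved by Lundholm
and Rougerie \cite{LunRou} and Girardot \cite{Gir} when $R$ is a small negative
power of $N$, and by Visconti \cite{Vis} for $R=e^{-N^\kappa}$, $0<\kappa<1$.

For exponentially small radii, pair correlations contribute to the leading
order. Ataei, Lundholm and Girardot \cite{ALG} computed the limiting energy of a
trial state that includes them, and found an additional quartic term whose
coefficient agrees with a two-body prediction of Mashkevich \cite{Mas}. The
resulting model is studied in \cite{NLL}, and Lee and Triay \cite{LeeTri} have
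derived its dynamics in the spinless case. These two papers rely on \cite{ALG}
for the energy of the trial state, and we know of no other proof. Our purpose is
to give a much simpler one.

Section~\ref{sec:result} states the theorem, and Section~\ref{sec:discussion}
compares the method with earlier work. The proof takes up
Section~\ref{sec:two}, on two particles, and Section~\ref{sec:many}, on $N$
particles. The appendix checks that the trial state lies in the form domain.

\subsection{Mathematical main result}\label{sec:result}

Let $N\ge2$, $\alpha,R,g\ge0$, and $V\in C^\infty(\R^2;[0,\infty))$. Write
$(x,y)^\perp=(-y,x)$ and $|\bx|_R=\max(|\bx|,R)$. The Hamiltonian on
$L^2_{\rm sym}(\R^{2N})$ is
\begin{equation}\label{eq:H}
 H_N=\sum_{j=1}^N\Bigl[(-\im\nabla_{\bx_j}+\alpha\bA^R_j)^2+V(\bx_j)
 +\sum_{k\ne j}W(\bx_j-\bx_k)\Bigr],
\end{equation}
where
\[
 \bA_j^R=\sum_{k\ne j}\frac{(\bx_j-\bx_k)^\perp}{|\bx_j-\bx_k|_R^2},
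 \qquad W=\frac{g\alpha}{R^2}\,\1_{B(0,R)} .
\]
The last sum in \eqref{eq:H} is the spin-orbit term
$\frac{g\alpha}2\operatorname{curl}_{\bx_j}\bA_j^R$. Expectations of $H_N$ are
meant as quadratic forms. For $R=0$ the spin-orbit term is a contact
interaction which vanishes on the trial state below, and we put $W=0$; see
Appendix~\ref{app}.

Fix $u\in C_c^\infty(\R^2;\C)$ with $\|u\|_2=1$, and let $\varrho=|u|^2$. For
$b>R$, the trial state of \cite{ALG} is
\begin{equation}\label{eq:trial}
 \Psi_N=\prod_{1\le j<k\le N}f(\bx_j-\bx_k)\prod_{j=1}^Nu(\bx_j).
\end{equation}
Here $f$ is the continuous radial function which is constant for
$r=|\bx|\le R$, equals $1$ for $r\ge b$, and satisfies
\begin{equation}\label{eq:f}
 f(r)=\Bigl(\frac rb\Bigr)^{\alpha}\,
 \frac{2+g+(2-g)(R/r)^{2\alpha}}{2+g+(2-g)(R/b)^{2\alpha}},
 \qquad R<r<b .
\end{equation}
If $\alpha=0$ then $f\equiv1$. The one-body density of $\Psi_N$ is
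\[
 \varrho_{\Psi_N}(\bx)=N\int_{\R^{2(N-1)}}|\Psi_N(\bx,\bx_2,\dots,\bx_N)|^2
 \,\dd\bx_2\cdots\dd\bx_N .
\]
The Chern--Simons--Schr\"odinger energy is
\[
 \cE_{\beta,\gamma,V}[u]=\int_{\R^2}\Bigl(\bigl|(-\im\nabla+\beta\bA[\varrho])u\bigr|^2
 +V\varrho+\gamma\varrho^2\Bigr),
 \qquad \bA[\varrho]=\frac{\bx^\perp}{|\bx|^2}*\varrho ,
\]
and its coupling will be expressed through
\begin{equation}\label{eq:G}
 G(s,g)=\frac{2+g-(2-g)e^{-s}}{2+g+(2-g)e^{-s}}
 =\frac{g+2\tanh(s/2)}{2+g\tanh(s/2)} .
\end{equation}
The second expression shows that $G$ is non-negative and extends continuously
to $[0,\infty]^2\setminus\{(0,\infty)\}$. Finally, set
\begin{equation}\label{eq:param}
 \beta_N=(N-1)\alpha,\qquad \omega_N=-\frac{\log R}{N},\qquad
 \gamma_N=2\pi\beta_N\,G\Bigl(2\alpha\log\frac bR,\,g\Bigr),
\end{equation}
with $\log0=-\infty$, and with $\gamma_N=0$ if $\alpha=0$.

\begin{theorem}[{cf.\ \cite[Theorem~1.1]{ALG}}]\label{thm}
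Let $\alpha=\alpha_N\ge0$, $g=g_N\ge0$ and $0\le R=R_N<b=b_N$ be such that, as
$N\to\infty$,
\begin{equation}\label{eq:hyp}
 \beta_N\to\beta\in[0,\infty),\qquad \omega_N\to\omega\in[0,\infty],\qquad
 Nb_N^2\to0,\qquad \frac{\log b_N}{N}\to0 .
\end{equation}
Suppose that $g_N\to g_\infty$, where $g_\infty=\infty$ is allowed if
$\beta,\omega>0$. Let $\gamma=2\pi\beta\,G(2\beta\omega,g_\infty)$, read as $0$
if $\beta=0$. Then
\begin{equation}\label{eq:limit}
 \lim_{N\to\infty}\frac{\langle\Psi_N,H_N\Psi_N\rangle}{N\|\Psi_N\|^2}
 =\cE_{\beta,\gamma,V}[u],
 \qquad
 \lim_{N\to\infty}\bigl\|N^{-1}\varrho_{\Psi_N}-\varrho\bigr\|_{L^1(\R^2)}=0 .
\end{equation}
More precisely, for every $K>0$ there are $c,C>0$, depending only on $u,V,K$,
such that for all parameters with $\beta_N,\gamma_N\le K$ and $Nb^2\le c$,
\begin{equation}\label{eq:rate}
 \left|\frac{\langle\Psi_N,H_N\Psi_N\rangle}{N\|\Psi_N\|^2}
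 -\cE_{\beta_N,\gamma_N,V}[u]\right|
 +\bigl\|N^{-1}\varrho_{\Psi_N}-\varrho\bigr\|_{L^1(\R^2)}
 \le C\Bigl(Nb^2+\frac{|\log b|}{N}\Bigr).
\end{equation}
\end{theorem}

\begin{remark}[Correlation length]
The hypothesis in \cite{ALG} is $N^2b_N\to0$, which implies $Nb_N^2\to0$. The
latter only asks that $b$ be small compared with the interparticle distance.
For $b=N^{-1}$ the error in \eqref{eq:rate} is $O(N^{-1}\log N)$. This rate was
extracted from the estimates of \cite{ALG} in \cite{LeeTri}, for $g=0$ and
$b=N^{-3}$.
\end{remark}

\begin{remark}[Spin coupling and hard disks]
The convergence of $g_N$ is implicit in the statement in \cite{ALG}, and
$g_N\to\infty$ with $\omega=0$ is excluded there by Remark~1.5. The estimate
\eqref{eq:rate} needs no convergence of $g_N$. Indeed, \eqref{eq:G} gives
$G\le1+g/2$ and $G\le\coth(s/2)\le1+2/s$. Hence, under \eqref{eq:hyp},
$\gamma_N$ is bounded whenever $g_N$ is bounded or $\omega>0$. This includes
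the case $\beta=0$, $\omega>0$, $g_N\to\infty$, in which the behavior of
$\gamma_N$ can depend on that of $\beta_Ng_N$.
\end{remark}

\begin{remark}[Ground states]
Like the theorem of \cite{ALG}, ours concerns the trial state, and so bounds the
ground-state energy from above only. A matching lower bound at exponentially
small $R$ is listed as open in \cite{LeeTri}, and we do not address it.
\end{remark}

\subsection{Discussion: method and earlier work}\label{sec:discussion}

The proof in \cite[Section~3]{ALG} expands the magnetic square. It then treats
the kinetic, potential, spin, singular two-body, three-body and current terms
in seven separate statements, removing the Jastrow product from each by a case
analysis of coinciding indices. It also uses the weak Young inequality, a
three-body Hardy inequality, and an estimate from \cite{LunRou} for the limit
$R\to0$.

None of this is needed if the square is kept whole. We fix one particle and
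absorb its $N-1$ Jastrow factors into the probability law of the others. Without
the remaining factors, those particles would be exactly independent, and the
identity $\E|S|^2=|\E S|^2+\operatorname{Var}S$ would give the energy density in
closed form. Since that density is the average of a non-negative quantity, the
remaining factors can be removed once for all terms, at a small relative cost
(Lemma~\ref{lem:iid}).

Several ingredients are borrowed. The function $f$, the coupling $G$ and, in
substance, the two-body facts of Lemma~\ref{lem:two} come from
\cite[Propositions~2.1, 2.2 and Lemma~3.1]{ALG}. We obtain these facts from a
boundary term, as is customary for the scattering length
\cite[Appendix~C]{LSSY}. Correlated trial states of this kind go back to Jastrow
\cite{Jas} and Dyson \cite{Dys}, among others. Isolating the factors that
involve given particles, and bounding the rest by
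$1-\prod t_i\le\sum(1-t_i)$, is standard for them; see \cite{BCOPS,ALG}. That a
mean produces a vector potential and a variance produces a scalar potential is
familiar from Born--Oppenheimer theory \cite{Ber}. Our contribution is to
organize the many-anyon computation around this observation and
Lemma~\ref{lem:iid}.

\section{The two-body problem}\label{sec:two}

From now on $n=N-1$. We combine the flux and the Jastrow factor of one pair
into a complex vector potential $\ba$, and let $\tau$ be the energy density of
the pair:
\[
 \ba(\bx)=\alpha\frac{\bx^\perp}{|\bx|_R^2}-\im\frac{\nabla f(\bx)}{f(\bx)},
 \qquad
 \tau=f^2\bigl(|\ba|^2+W\bigr)
 =|\nabla f|^2+\alpha^2\frac{|\bx|^2}{|\bx|_R^4}f^2+Wf^2 .
\]
Outside $B(0,b)$ we have simply
\begin{equation}\label{eq:outside}
 nf^2\ba=\beta_N\frac{\bx^\perp}{|\bx|^2},\qquad
 n\tau=\frac{\beta_N^2}{n|\bx|^2}.
\end{equation}

\begin{lemma}[The pair function]\label{lem:two}
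Away from the origin $0<f\le1$, and
\begin{equation}\label{eq:two}
 n\int_{B(0,b)}\tau=\gamma_N+\frac{\pi\beta_N^2}{2n}f(R)^2,\qquad
 n\int_{\R^2}(1-f^2)\le\frac{\gamma_Nb^2}{2},\qquad
 nf^2|\ba|\le\frac{\beta_N+\gamma_N}{|\bx|}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Since $2+g+(2-g)q\ge2$ for $0\le q\le1$, the function
$f$ is positive off the origin. On $(R,b)$ it is a linear combination of
$r^{\pm\alpha}$, and \eqref{eq:f} gives
\[
 (rf')'=\frac{\alpha^2}{r}f,\qquad
 \frac{rf'}{f}=\alpha\,G\Bigl(2\alpha\log\frac rR,\,g\Bigr)\ge0 .
\]
Thus $f\le f(b)=1$, and the function $J=2\pi rff'$ on $(R,b)$ satisfies
\[
 J'=2\pi r\tau\ge0,\qquad J(b-)=\frac{\gamma_N}{n},\qquad
 J(R+)=\pi\alpha gf(R)^2=\int_{\R^2}Wf^2 .
\]
(If $R=0$, then $f=(r/b)^\alpha$ and the last three quantities vanish.) So the
annulus and the spin term together contribute $J(b-)$ to $\int_{B(0,b)}\tau$.
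The only other contribution is the magnetic term in $B(0,R)$, which is
$\frac\pi2\alpha^2f(R)^2$. This proves the first formula. The other two follow
from $0\le J\le\gamma_N/n$, because
\[
 \int_{\R^2}(1-f^2)=\int_R^b\pi r^2(f^2)'\,\dd r=\int_R^brJ\,\dd r,
 \qquad
 f^2|\ba|\le\frac\alpha r+\frac{J}{2\pi r}\1_{(R,b)}(r). \qedhere
\]
\end{proof}

\section{The many-body problem}\label{sec:many}

\subsection{The Jastrow factor and independent particles}

Let $Y_1,\dots,Y_n$ be independent random points of $\R^2$ with a common bounded
density $p$, and put
\[
 P=\prod_{1\le j<k\le n}f(Y_j-Y_k)^2,\qquad \eta=\|p\|_\infty\|1-f^2\|_1 .
\]

\begin{lemma}[Removing the Jastrow factor]\label{lem:iid}
Let $\xi\colon\R^2\to\C^2$ and $w\colon\R^2\to[0,\infty)$ be such that
$|\xi(Y_1)|^2$ and $w(Y_1)$ are integrable, and let
\[
 T=\Bigl|\sum_{j=1}^n\xi(Y_j)\Bigr|^2+\sum_{j=1}^nw(Y_j).
\]
Then $\bigl(1-\tfrac32n^2\eta\bigr)\,\E T\le\E[PT]\le\E T$.
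\end{lemma}

\begin{proof}
The upper bound holds because $P\le1$, and for $n=1$ we have $P=1$. Let $n\ge2$.
For a set $I$ of $\ell$ indices, define $T_I$ like $T$, with both sums
restricted to $I$. By independence,
\[
 \E T_I=\ell(\ell-1)\,|\E\xi(Y_1)|^2+\ell\,\E\bigl[|\xi(Y_1)|^2+w(Y_1)\bigr].
\]
Hence $T'=T_{\{1\}}+T_{\{2\}}+T_{\{3,\dots,n\}}$ satisfies $\E T'\le\E T$, while
$T\le3T'$ by Cauchy--Schwarz. Each of the three terms of $T'$ omits $Y_1$ or
$Y_2$. Integrating first over an omitted variable, we get
\[
 \E\bigl[(1-f(Y_1-Y_2)^2)\,T\bigr]\le3\eta\,\E T'\le3\eta\,\E T .
\]
The same holds for every pair. To conclude, use
$1-P\le\sum_{j<k}(1-f(Y_j-Y_k)^2)$, which follows by induction from
$1-st\le(1-s)+(1-t)$ for $s,t\in[0,1]$.
\end{proof}

\subsection{Density of the trial state}

Assume that $\beta_N,\gamma_N\le K$ and $Nb^2\le c$, with $c$ small. Constants
in $O(\cdot)$ depend only on $u,V,K$, and in particular not on the point $\bx$
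below. Put $\eps=Nb^2+|\log b|/N$. For small $c$ we have $|\log b|\ge1$, so
$1/N\le\eps$ and $b\le\frac12(Nb^2+1/N)\le\eps$.

Fix the position $\bx$ of the first particle, and call the others
$\by_1,\dots,\by_n$. Then
\begin{equation}\label{eq:factor}
 \Psi_N=u(\bx)\,\Theta,\qquad
 \Theta=\prod_{j=1}^nf(\bx-\by_j)u(\by_j)\prod_{1\le j<k\le n}f(\by_j-\by_k).
\end{equation}
We give the $Y_j$ the density
\[
 p(\by)=\frac{f(\bx-\by)^2\varrho(\by)}{m},\qquad m=(f^2*\varrho)(\bx),
\]
so that $\int h\,|\Theta|^2\,\dd\by_1\cdots\dd\by_n=m^n\,\E[Ph]$ for every
function $h\ge0$ of the $\by_j$. By \eqref{eq:two} we have $m=1+O(b^2/n)$.
Therefore $m\ge\frac12$, $m^n=1+O(b^2)$ and $n^2\eta=O(Nb^2)$.
Lemma~\ref{lem:iid} now says that, for every $T$ of the form considered there,
\begin{equation}\label{eq:key}
 \int T\,|\Theta|^2\,\dd\by_1\cdots\dd\by_n=\bigl(1+O(Nb^2)\bigr)\,\E T .
\end{equation}
The choice $\xi=0$, $w=1/n$, that is $T=1$, gives
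\begin{equation}\label{eq:density}
 N^{-1}\varrho_{\Psi_N}(\bx)=\bigl(1+O(Nb^2)\bigr)\varrho(\bx),
 \qquad\text{and so}\qquad \|\Psi_N\|^2=1+O(Nb^2).
\end{equation}

\subsection{Energy of the trial state}

By symmetry, $N^{-1}\langle\Psi_N,H_N\Psi_N\rangle=\int e(\bx)\,\dd\bx$, where
\[
 e(\bx)=\int\Bigl(\bigl|(-\im\nabla_\bx+\alpha\bA_1^R)\Psi_N\bigr|^2
 +\Bigl[V(\bx)+\sum_{j=1}^nW(\bx-\by_j)\Bigr]|\Psi_N|^2\Bigr)
 \dd\by_1\cdots\dd\by_n .
\]
The function $e$ vanishes outside the compact set $\operatorname{supp}u$, so
let $\bx$ belong to that set. Differentiating \eqref{eq:factor} gives
\[
 (-\im\nabla_\bx+\alpha\bA_1^R)\Psi_N
 =\Bigl(-\im\nabla u(\bx)+u(\bx)\sum_{j=1}^n\ba(\bx-\by_j)\Bigr)\Theta .
\]
Hence $e(\bx)$ is exactly the left side of \eqref{eq:key} for
\[
 \xi(\by)=-\frac{\im}{n}\nabla u(\bx)+u(\bx)\,\ba(\bx-\by),\qquad
 w(\by)=\varrho(\bx)\Bigl(\frac{V(\bx)}{n}+W(\bx-\by)\Bigr).
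\]
The integrability required in Lemma~\ref{lem:iid} holds because $\tau$ is
locally integrable. To compute $\E T$, we introduce
\[
 \bM=n\,\E\,\ba(\bx-Y_1)=\frac{(nf^2\ba*\varrho)(\bx)}{m},\qquad
 Q=n\,\E\bigl(|\ba|^2+W\bigr)(\bx-Y_1)=\frac{(n\tau*\varrho)(\bx)}{m}.
\]
The sum $\sum_j\xi(Y_j)$ has mean $(-\im\nabla+\bM)u(\bx)$. Its variance is $n$
times the variance of $u(\bx)\ba(\bx-Y_1)$. This gives the exact formula
\begin{equation}\label{eq:exact}
 \E T=\bigl|(-\im\nabla+\bM)u(\bx)\bigr|^2
 +\Bigl(V(\bx)+Q-\frac{|\bM|^2}{n}\Bigr)\varrho(\bx).
\end{equation}

\subsection{The final bound}

\begin{proof}[Proof of Theorem~\ref{thm}]
It remains to evaluate the two convolutions. The kernels $nf^2\ba(\by)$ and
$\beta_N\by^\perp/|\by|^2$ agree for $|\by|>b$ by \eqref{eq:outside}, and both
are $O(1/|\by|)$ by \eqref{eq:two}. Since $\varrho$ and $\bA[\varrho]$ are
bounded and $m=1+O(b^2/n)$, it follows that
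\begin{equation}\label{eq:M}
 \bM=\beta_N\bA[\varrho](\bx)+O(b).
\end{equation}
On $B(0,b)$ the kernel $n\tau$ is non-negative with mass $\gamma_N+O(1/N)$, and
$\varrho(\bx-\by)=\varrho(\bx)+O(b)$ there. Using \eqref{eq:outside} for the
exterior, we find
\begin{equation}\label{eq:Q}
 mQ=\gamma_N\varrho(\bx)+O\Bigl(b+\frac1N\Bigr)
 +\frac{\beta_N^2}{n}\int_{|\by|>b}\frac{\varrho(\bx-\by)}{|\by|^2}\,\dd\by .
\end{equation}
The last integral is at most $2\pi\|\varrho\|_\infty|\log b|+1$, so
$Q=\gamma_N\varrho(\bx)+O(\eps)$. Inserting this and \eqref{eq:M} into
\eqref{eq:exact} and \eqref{eq:key}, we obtain
\[
 e=\bigl|(-\im\nabla+\beta_N\bA[\varrho])u\bigr|^2+V\varrho+\gamma_N\varrho^2
 +O(\eps)\qquad\text{uniformly on }\operatorname{supp}u .
\]
Integration over $\operatorname{supp}u$, together with \eqref{eq:density},
proves \eqref{eq:rate}.

Now assume \eqref{eq:hyp}, so that $\eps\to0$. If $\beta>0$, then
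\[
 2\alpha_N\log\frac{b_N}{R_N}
 =2\beta_N\frac{N}{N-1}\Bigl(\omega_N+\frac{\log b_N}{N}\Bigr)\to2\beta\omega ,
\]
and $\gamma_N\to\gamma$ by continuity of $G$. If $\beta=0$, then $g_N$ is
bounded and $0\le\gamma_N\le2\pi\beta_N(1+g_N/2)\to0=\gamma$. In both cases
\eqref{eq:rate} applies for large $N$. Since $\cE_{\beta,\gamma,V}[u]$ is a
polynomial in $(\beta,\gamma)$, we conclude \eqref{eq:limit}.
\end{proof}

\begin{remark}[The logarithmic condition]
The last hypothesis in \eqref{eq:hyp} cannot be dropped. As $\varrho$ is
Lipschitz, the integral in \eqref{eq:Q} equals $2\pi\varrho(\bx)|\log b|+O(1)$.
So if $\beta>0$, $g=2$ and $N^{-1}|\log b_N|\to\kappa\in(0,\infty)$, the same
proof gives the coupling $2\pi\beta+2\pi\beta^2\kappa$ in place of $2\pi\beta$.
\end{remark}

\appendix
\section{The form domain}\label{app}

If $R>0$ or $\alpha=0$, then $\Psi_N$ is Lipschitz with compact support and the
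vector potentials $\alpha\bA_j^R$ are bounded, so $\Psi_N$ lies in the form
domain of $H_N$.

If $R=0<\alpha$, then, as in \cite{ALG}, $H_N$ is the Friedrichs extension from
smooth symmetric functions with compact support away from the diagonals. Here
$f=\min(1,(r/b)^\alpha)$. Thus $\Psi_N$ is continuous and vanishes on the
diagonals, so that a contact term contributes nothing. Moreover,
$\Psi_N\in H^1$ and $\Psi_N/|\bx_j-\bx_k|\in L^2$ for $j\ne k$. Take a smooth
function $0\le\chi\le1$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$,
and put $\chi_\delta=\prod_{j<k}\chi(|\bx_j-\bx_k|/\delta)$. For fixed $N$,
\[
 |\nabla\chi_\delta|\le C\sum_{j<k}\frac{\1_{\{|\bx_j-\bx_k|\le2\delta\}}}{|\bx_j-\bx_k|},
\]
so $\chi_\delta\Psi_N\to\Psi_N$ in the form norm as $\delta\to0$, by dominated
convergence. Each $\chi_\delta\Psi_N$ is Lipschitz with compact support away
from the diagonals, and can be mollified. Hence $\Psi_N$ lies in the form
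domain, and its energy is the integral used in Section~\ref{sec:many}.

\end{document}
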